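\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{{\rm HS}}

\begin{document}
\small

\title{\bf Sharp estimates for the querma\ss{}integrals of log-concave random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $K_N$ be the absolute convex hull of $N$ independent points with a common isotropic log-concave distribution on $\R^n$, where $n^2\ls N\ls e^n$. We show that the largest possible expectation of the normalized $k$-th querma\ss{}integral $Q_k(K_N)$ is of order
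$$\sqrt{\log N}+\log N\sqrt{\log (en/k)/n}.$$
Below the threshold $\log N\simeq n/\log (en/k)$ we also find the leading constant, which does not depend on the distribution: $Q_k(K_N)=(1+o(1))\sqrt{2\log N}$ whenever $\log n\ll\log N\ll n$. The proof gives the optimal bound for the mean width of the $L_q$-centroid bodies for all $1\ls q\ls n$.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine the size of a random polytope with log-concave vertices when the number of vertices may be exponential in the dimension. A log-concave probability measure $\mu$ on $\R^n$ is isotropic if its barycenter is $0$ and its covariance matrix is the identity. Given independent points $x_1,\ldots ,x_N$ with law $\mu$, we set
$$K_N=\conv\{\pm x_1,\ldots ,\pm x_N\}.$$
We measure $K_N$ by the normalized querma\ss{}integrals
\begin{equation}\label{eq:Qk}
Q_k(K)=\left(\frac{1}{\omega_k}\int_{G_{n,k}}|P_F(K)|\,d\nu_{n,k}(F)\right)^{1/k},\qquad 1\ls k\ls n,
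\end{equation}
which decrease from the mean width $Q_1(K)=w(K)$ to the volume radius $Q_n(K)$.

Dafnis, Giannopoulos and Tsolomitis \cite{DGT1,DGT} studied $K_N$ through the centroid bodies $Z_q(\mu)$, whose support functions are $h_{Z_q(\mu)}(y)=\|\langle\cdot ,y\rangle\|_{L_q(\mu)}$. They proved that $\E Q_k(K_N)\ls Cw(Z_{\log N}(\mu))$. For $q\ls\sqrt n$ one has $w(Z_q(\mu))\simeq\sqrt q$ by the work of Paouris \cite{Pa}, and this led them to $\E Q_k(K_N)\simeq\sqrt{\log N}$ for $n^2\ls N\ls e^{\sqrt n}$. Larger values of $N$ became accessible with E.~Milman's bound \cite{EM} for $w(Z_q(\mu))$. In the next statement, $L_\mu$ is the isotropic constant of $\mu$.

\begin{theorem}[Giannopoulos, Hioni and Tsolomitis, \cite{GHT}]\label{th:GHT}
For $e^{\sqrt n}\ls N\ls e^{cn}$ and $1\ls k\ls n$,
$$cL_\mu^{-1}\sqrt{\log N}\ls \E Q_k(K_N)\ls C\sqrt{\log N}\,(\log\log N)^2.$$
\end{theorem}

Later results improve both sides. Klartag and Lehec \cite{KL}, using a bound of Guan \cite{Guan}, showed that $L_\mu\ls C$. Bizeul \cite{Bi} obtained the optimal estimate for the mean width of an isotropic convex body, and Paouris and Pathak \cite{PP} obtained optimal estimates for all querma\ss{}integrals of a convex body in another position. From Bizeul's theorem, Giannopoulos, Pafis and Tziotziou \cite{GPT} deduced that
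\begin{equation}\label{eq:GPT}
w(Z_q(\mu))\ls C\sqrt{q\log (eq)},\qquad 1\ls q\ls n
\end{equation}
(see also \cite{HL}). Together these give
\begin{equation}\label{eq:best}
c\sqrt{\log N}\ls\E Q_k(K_N)\ls C\sqrt{\log N\,\log\log N}.
\end{equation}
For $k\gr\log N$ the last factor can be removed by applying the volume estimate of \cite{DGT1} to the marginals of $\mu$. For small $k$, and in particular for the mean width, \eqref{eq:best} is the best estimate we know of.

Our first result gives the optimal bounds for every $n$, $N$ and $k$. In all the statements below, $\mu$ is an isotropic log-concave measure on $\R^n$ and $n\gr n_0$. The constants $n_0,c_0,c,C$ are absolute.

\begin{theorem}\label{th:order}
For $n^2\ls N\ls e^n$ and $1\ls k\ls n$,
\begin{equation}\label{eq:order}
c\sqrt{\log N}\ls\E Q_k(K_N)\ls C\left(\sqrt{\log N}+\log N\sqrt{\frac{\log (en/k)}{n}}\right).
\end{equation}
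For all such $N$ and $k$, the lower bound is attained by the Gaussian measure and the upper bound by the product exponential measure, up to absolute constants.
\end{theorem}

Thus the formula $\E Q_k(K_N)\simeq\sqrt{\log N}$ of \cite{DGT} holds for all $k$ up to $N=\exp (n/\log n)$, and this range is optimal. Below the threshold we can identify the constant. Set
$$\eps (t)=\sqrt{t\log (e/t)},\qquad 0<t\ls 1.$$

\begin{theorem}\label{th:constant}
If $N\gr n^2$, $1\ls k\ls n$ and $\log N\ls c_0n/\log (en/k)$, then
\begin{equation}\label{eq:constant}
\left|\frac{\E Q_k(K_N)}{\sqrt{2\log N}}-1\right|\ls C\left(\eps\Big(\frac{\log N}{n}\Big)+\frac{\log n}{\log N}\right).
\end{equation}
\end{theorem}

For example, let $n\to\infty$ with $\log n\ll\log N\ls c_0n/\log (en)$. Then the mean width, the volume radius and all the intermediate $Q_k(K_N)$ are asymptotic to $\sqrt{2\log N}$, uniformly in $\mu$. Both theorems also describe a typical $K_N$.

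\begin{theorem}\label{th:prob}
Let $n^2\ls N\ls e^n$ and $s\gr 1$. Replace $\E Q_k(K_N)$ by $Q_k(K_N)$ and $C$ by $Cs$ in \eqref{eq:order} and \eqref{eq:constant}. With probability at least $1-N^{-s}-N^{-n}$, \eqref{eq:order} holds for all $k$. With probability at least $1-n^{-s}-N^{-n}$, \eqref{eq:constant} holds for all $k$ such that $\log N\ls c_0n/\log (en/k)$.
\end{theorem}

For the centroid bodies we obtain the sharp form of \eqref{eq:GPT}.

\begin{theorem}\label{th:Zq}
For $1\ls q\ls n$ and $1\ls k\ls n$,
$$Q_k(Z_q(\mu))\ls C\left(\sqrt q+q\sqrt{\frac{\log (en/k)}{n}}\right).$$
In particular, $w(Z_q(\mu))\ls C\sqrt q$ for all $q\ls n/\log n$.
\end{theorem}

In order to keep track of constants, we work with the level sets $\Gamma_q$ of the Cram\'er transform of $\mu$ in place of $Z_q(\mu)$. The main step is Proposition~\ref{prop:key}. We run stochastic localization up to time $2q/n$ and use displacement convexity of entropy to bound the support function of $\Gamma_q$ at an almost Gaussian random point. The comparison of localization martingales with Gaussian vectors comes from Eldan and Lehec \cite{EL} and Bizeul and Klartag \cite{BK}. The idea of allowing a few exceptional eigenvalues in this comparison is due to Paouris and Pathak \cite{PP}. Besides classical tools, we use the slicing theorem and a dimension-free bound for third moments from the recent preprint \cite{Le}. Both are stated in Section~2.

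Section~3 contains estimates for covariance matrices, and Section~4 applies them to $\Gamma_q$. The inequalities above are proved in Section~5, and their optimality in Section~6.

\section{Notation and background material}

We write $\|\cdot\|_2$ for the Euclidean norm, $B_2^n$ for its unit ball, $|\cdot|$ for volume and $\omega_n=|B_2^n|$. The invariant probability measures on the sphere and on the Grassmannian $G_{n,k}$ are $\sigma$ and $\nu_{n,k}$, and $P_F$ is the orthogonal projection onto $F$. For a compact convex set $K$, $h_K$ is the support function, $w(K)=\int h_K\,d\sigma$ and $\widehat K=\conv (K\cup -K)$. Throughout, $G$ is a standard Gaussian vector in $\R^n$ and $\gamma_n$ is its law. The absolute constants $c,C$ may change from line to line, and $a\simeq b$ means $ca\ls b\ls Ca$. Constants with subscripts are fixed.

\subsection{Querma\ss{}integrals}

We refer to \cite{Sch} for the following facts. One has $Q_1(K)\gr\cdots\gr Q_n(K)$, and Steiner's formula reads
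\begin{equation}\label{eq:steiner}
|K+rB_2^n|=\omega_n\sum_{k=0}^n\binom nk Q_k(K)^kr^{n-k}.
\end{equation}
The Brunn--Minkowski inequality, applied to each projection, gives
\begin{equation}\label{eq:BM}
Q_k(K)\ls Q_k\big(\tfrac12(K-K)\big).
\end{equation}
The Blaschke--Santal\'o inequality states that $|L|\,|L^\circ|\ls\omega_n^2$ for a symmetric convex body $L$.

We also need the net theorem for half-spaces \cite{BEHW}. Take $N$ independent points from a probability measure on $\R^d$, and let $0<\eta<1$ and $N\gr\max\{d+1,8/\eta\}$. Then every closed half-space of measure greater than $\eta$ contains one of the points, except on an event of probability at most
\begin{equation}\label{eq:net}
2\big(2eN/(d+1)\big)^{d+1}2^{-\eta N/2}.
\end{equation}

\subsection{Log-concave measures and the Cram\'er transform}

For general background see \cite{BGVV}. We use two deep results.

\begin{theorem}[Klartag and Lehec, \cite{KL}]\label{th:slicing}
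A log-concave probability density $g$ on $\R^m$ with covariance matrix $B$ satisfies $\|g\|_\infty\ls C^m(\det B)^{-1/2}$.
\end{theorem}

For a probability measure $\rho$ with barycenter $b$, put $H_\rho (v)=\int\langle x-b,v\rangle\,(x-b)\otimes (x-b)\,d\rho (x)$.

\begin{theorem}[Letwin, \cite{Le}]\label{th:third}
If $\rho$ is log-concave with invertible covariance matrix $B$, then
$$\|B^{-1/2}H_\rho (v)B^{-1/2}\|_{\HS}^2\ls 8\langle Bv,v\rangle ,\qquad v\in\R^n.$$
\end{theorem}

This is the affinely invariant form of the bound $\kappa_n^2\ls 8$ in the proof of \cite[Theorem~1.1]{Le}. It is also derived in the appendix of \cite{Bi} by the method of Chen and Klartag \cite{CK}. Any absolute constant in place of $8$ would serve our purposes, and such a bound follows as well from the solution of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}).

We write $S(\rho)=-\int g\log g$ for the entropy of a measure $\rho$ with density $g$, and $D(\rho|\mu)=\int\log\frac{d\rho}{d\mu}\,d\rho$ for relative entropy. Recall the variational inequality
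\begin{equation}\label{eq:gibbs}
\int\varphi\,d\rho\ls D(\rho|\mu)+\log\int e^\varphi d\mu .
\end{equation}
If $\mu$ is log-concave, then $D(\cdot|\mu)$ is displacement convex (\cite{Mc}, \cite[Section~9.4]{AGS}). This means that any $\nu,\rho$ with finite second moments and finite relative entropy have a coupling $(Y,Z)$ for which the law $\rho_\lambda$ of $(1-\lambda)Y+\lambda Z$ satisfies
\begin{equation}\label{eq:displacement}
D(\rho_\lambda|\mu)\ls (1-\lambda)D(\nu|\mu)+\lambda D(\rho|\mu),\qquad 0\ls\lambda\ls 1.
\end{equation}

For an isotropic log-concave $\mu$ and $q>0$ define
$$\Lambda (\zeta)=\log\int e^{\langle\zeta ,x\rangle}d\mu (x),\qquad \Lambda^*(x)=\sup_\zeta\big(\langle\zeta ,x\rangle-\Lambda (\zeta)\big),\qquad \Gamma_q=\Gamma_q(\mu)=\{\Lambda^*\ls q\}.$$
The set $\Gamma_q$ is a convex body with $0$ in its interior. By \eqref{eq:gibbs}, a measure $\rho$ with barycenter $b$ satisfies
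\begin{equation}\label{eq:bar}
\Lambda^*(b)\ls D(\rho|\mu).
\end{equation}
The next lemma collects known facts. For estimates like (iii) see \cite{BC}.

\begin{lemma}\label{lem:gamma}
{\rm (i)} $\Gamma_r\subseteq (r/q)\Gamma_q$ for $r\gr q$, and $\Gamma_q\subseteq CqB_2^n$ for $q\gr 1$.

{\rm (ii)} $\mu\{x:\langle x,y\rangle>(r/q)h_{\Gamma_q}(y)\}\ls e^{-r}$ for $r\gr q$ and $y\in\R^n$.

{\rm (iii)} If $y\neq 0$ and $\mu\{z:\langle z,y\rangle\gr\langle x,y\rangle\}=e^{-p}$ with $1<p\ls\infty$, then $\Lambda^*(x)\gr p-1-\log p$, where the right side is $\infty$ for $p=\infty$.
\end{lemma}

\begin{proof}
(i) The function $\Lambda^*$ is convex and vanishes at $0$. By Borell's lemma $\Lambda\ls 1$ on $cB_2^n$, so $\Lambda^*(x)\gr c\|x\|_2-1$.

(ii) Suppose that $H=\{x:\langle x,y\rangle>h_{\Gamma_r}(y)\}$ has positive measure. The barycenter of $\mu(\cdot\,|H)$ lies in $H$, hence outside $\Gamma_r$. So \eqref{eq:bar} gives $-\log\mu (H)>r$. Now use (i).

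(iii) Let $V=\langle X-x,y\rangle$, where $X$ has law $\mu$. Then $\Lambda^*(x)\gr-\log\E e^{\tau V}$ for all $\tau>0$. If $p=\infty$, let $\tau\to\infty$. Otherwise the convex function $v\mapsto-\log{\mathbb P}(V\gr v)$ has a subgradient $\alpha>0$ at $0$. Hence ${\mathbb P}(p+\alpha V\gr v)\ls e^{-v}$ for all $v$, and $\E e^{\lambda\alpha V}\ls e^{-\lambda p}/(1-\lambda)$ for $0<\lambda<1$. Take $\lambda=1-1/p$.
\end{proof}

It suffices to prove the inequalities of the Introduction for compactly supported $\mu$. Indeed, condition $\mu$ on $jB_2^n$ and make the result isotropic by an affine map. These measures converge to $\mu$ in total variation and in all moments, and $Q_k$ is continuous, so the inequalities pass to the limit. \emph{We assume from here to the end of Section~5 that $\mu$ has compact support.}

In this case $\nabla\Lambda$ is a diffeomorphism from $\R^n$ onto the interior of the support. The tilted measure $e^{\langle\zeta ,x\rangle-\Lambda (\zeta)}d\mu (x)$ is log-concave, has barycenter $\nabla\Lambda (\zeta)$ and covariance $\nabla^2\Lambda (\zeta)$, and gives equality in \eqref{eq:bar}. The use of these measures in convex geometry goes back to \cite{Kl,KM}.

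\subsection{Stochastic localization}

We use Eldan's process \cite{El} in the form of Lee and Vempala \cite{LV}; see \cite{KL2} for an exposition. Let $a(t,\theta)$ be the barycenter of the probability measure $\mu_{t,\theta}$ proportional to $\exp (\langle\theta ,x\rangle-t\|x\|_2^2/2)\,d\mu (x)$. For a standard Brownian motion $(W_t)$ in $\R^n$, solve
$$d\theta_t=a(t,\theta_t)\,dt+dW_t,\qquad\theta_0=0.$$
Put $\mu_t=\mu_{t,\theta_t}$, and let $a_t$ and $A_t$ be its barycenter and covariance matrix. The vector $\theta_t$ has the law of $tX+\sqrt t\,G$, where $X$ has law $\mu$ and is independent of $G$. The density $F_t=d\mu_t/d\mu$ satisfies $dF_t(x)=F_t(x)\langle x-a_t,dW_t\rangle$, and
\begin{equation}\label{eq:SL}
da_t=A_t\,dW_t,\qquad dA_t=\sum_{k=1}^nH_{\mu_t}(e_k)\,dW_{t,k}-A_t^2\,dt,\qquad 0\prec A_t\preceq I/t .
\end{equation}
In particular $\E\Tr A_t\ls n$. It\^o's formula for $F_t\log F_t$ gives
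\begin{equation}\label{eq:Dt}
\E D(\mu_t|\mu)=\frac12\int_0^t\E\Tr A_s\,ds\ls\frac{tn}{2}.
\end{equation}
Since the support is compact, the local martingales that appear below are martingales.

\section{Covariance estimates}

We begin with two consequences of Theorem~\ref{th:third} for the process $(A_t)$. Both follow the usual method of applying It\^o's formula to a function of the eigenvalues; compare \cite{Guan,KL,PP}.

\begin{lemma}\label{lem:det}
For every $t>0$ we have $\E (\Tr A_t-n)\gr\E\log\det A_t\gr-5tn$.
\end{lemma}

\begin{proof}
The first inequality follows from $\log x\ls x-1$. By \eqref{eq:SL} and Theorem~\ref{th:third}, the drift of $\log\det A_t$ is
$$-\Tr A_t-\frac12\sum_k\|A_t^{-1/2}H_{\mu_t}(e_k)A_t^{-1/2}\|_{\HS}^2\gr-5\Tr A_t.$$
The same theorem shows that the martingale part has bounded coefficients. Take expectations and integrate.
\end{proof}

\begin{lemma}\label{lem:count}
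For $0<s\ls t\ls 1/400$, the expected number of eigenvalues of $A_s$ that exceed $2$ is at most $2n\exp (-1/(800t))$.
\end{lemma}

\begin{proof}
Let $\kappa=1/(400t)\gr 1$ and $f(x)=\log (1+e^{\kappa (x-2)})$. The function $\psi=f'/\kappa$ is increasing, takes values in $(0,1)$, and satisfies $f''=\kappa^2\psi (1-\psi)$. For $x>0$ we have
\begin{equation}\label{eq:f}
x^2(1-\psi (x))\ls 4\qquad\hbox{and}\qquad x\psi (x)\ls 4f(x).
\end{equation}
The first inequality follows from $1-\psi (x)\ls e^{2-x}$ for $x\gr 2$. The second follows from $\psi\ls f$ when $x\ls 4$, and from $f(x)\gr x-2$ when $x\gr 4$.

Let $\lambda_i$ be the eigenvalues of $A_s$, and let $(T_{ijk})$ be the third moment tensor of the isotropic image of $\mu_s$, written in an eigenbasis of $A_s$. It is symmetric, and $\sum_{j,k}T_{ijk}^2\ls 8$ for each $i$ by Theorem~\ref{th:third}. As $f$ is increasing, the drift of $\Tr f(A_s)$ is at most
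$$\frac12\sum_{i,j,k}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}\,\lambda_i\lambda_j\lambda_k\,T_{ijk}^2,$$
where the quotient means $f''(\lambda_i)$ if $\lambda_i=\lambda_j$. By Cauchy's mean value theorem, the quotient multiplied by $\lambda_i\lambda_j$ equals $x^2f''(x)$ for some $x$ between $\lambda_i$ and $\lambda_j$. Put $\lambda=\max\{\lambda_i,\lambda_j,\lambda_k\}$. By \eqref{eq:f}, the coefficient of $T_{ijk}^2$ in the sum is at most
$$4\kappa^2\lambda\psi (\lambda)\ls 16\kappa^2\big(f(\lambda_i)+f(\lambda_j)+f(\lambda_k)\big).$$
So the drift is at most $192\kappa^2\Tr f(A_s)$. Since $f(1)\ls e^{-\kappa}$, Gronwall's inequality gives
$$\E\Tr f(A_s)\ls n\exp (-\kappa+192\kappa^2t)\ls ne^{-\kappa/2}.$$
Finally, $f\gr 1/2$ on $[2,\infty)$.
\end{proof}

Next we show that a log-concave measure which is close to $\mu$ in entropy cannot have a much larger covariance.

\begin{lemma}\label{lem:knothe}
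There is $C_1\gr 1$ with the following property. If $\rho$ is log-concave and its covariance matrix has eigenvalues $\beta_1^2\gr\cdots\gr\beta_n^2$, with $\beta_i>0$, then
$$\sum_{i=1}^n(\beta_i-C_1)_+\ls C_1D(\rho|\mu).$$
\end{lemma}

\begin{proof}
We may assume that $D(\rho|\mu)<\infty$, and we use an eigenbasis of the covariance as coordinates. The measures $\mu'=\mu*\gamma_n$ and $\rho'=\rho*\gamma_n$ have smooth positive log-concave densities $f$ and $g$, and $D:=D(\rho'|\mu')\ls D(\rho|\mu)$. Let $T$ be the Knothe map from $\mu'$ to $\rho'$. Thus $T_i$ depends only on $x_1,\ldots ,x_i$, we have $\tau_i:=\partial_iT_i>0$, and $f=(g\circ T)\prod_i\tau_i$.

We first recall a standard transport argument (see \cite{CG}). For $0<\lambda<1$ the map $(1-\lambda)x+\lambda Tx$ is injective. By a change of variables and the log-concavity of $f$,
$$1\gr\int f\big((1-\lambda)x+\lambda Tx\big)\prod_i(1-\lambda+\lambda\tau_i)\,dx\gr\int\Big(\frac fg(Tx)\Big)^\lambda\prod_i\frac{1-\lambda+\lambda\tau_i}{\tau_i^\lambda}\,d\mu'.$$
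Jensen's inequality gives $\lambda D\gr\sum_i\int [\log (1-\lambda+\lambda\tau_i)-\lambda\log\tau_i]\,d\mu'$, and the integrands are nonnegative. Divide by $\lambda$ and let $\lambda\to 0$. Fatou's lemma yields $D\gr\sum_i\int (\tau_i-1-\log\tau_i)\,d\mu'$. In particular $y_i=\int\log\tau_i\,d\mu'$ is finite, and by Jensen's inequality again,
\begin{equation}\label{eq:yi}
D\gr\sum_i(e^{y_i}-1-y_i)\gr\frac12\sum_i(e^{y_i}-2)_+ .
\end{equation}

Let $\mu'_m,\rho'_m$ be the marginals on the first $m$ coordinates. The map $(T_1,\ldots ,T_m)$ sends the first to the second, so $\sum_{i\ls m}y_i=S(\rho'_m)-S(\mu'_m)$. We have $S(\mu'_m)\ls\frac m2\log (4\pi e)$, since the Gaussian maximizes entropy for a given covariance. Theorem~\ref{th:slicing} gives $S(\rho'_m)\gr\sum_{i\ls m}\log\beta_i-Cm$. Hence, for a suitable $C_1$, the decreasing sequence $z_i=\log (2\beta_i/C_1)$ satisfies
$$\sum_{i\ls m}z_i\ls\sum_{i\ls m}y_i,\qquad 1\ls m\ls n.$$
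Using $e^{y_i}-e^{z_i}\gr e^{z_i}(y_i-z_i)$ and summing by parts, we get $\sum_{i\ls m}e^{z_i}\ls\sum_{i\ls m}e^{y_i}$ for every $m$. Let $m$ be the number of indices with $e^{z_i}>2$. Then \eqref{eq:yi} gives $\sum_i(e^{z_i}-2)_+\ls 2D$, which is the assertion.
\end{proof}

For tilted measures we can also control the eigenvalues close to $1$. Here Theorem~\ref{th:third} is read as a strong self-concordance property of $\Lambda$, a viewpoint taken from \cite{LLV}.

\begin{lemma}\label{lem:tilt}
Let $b\in\Gamma_q$ and $0<\delta<1$. There is a log-concave measure $\rho$ with barycenter $(1-\delta)b$ and $D(\rho|\mu)\ls q$, whose covariance matrix has eigenvalues $\beta_i^2$ with
$$\sum_{i=1}^n\log^2\beta_i\ls 2q\log (1/\delta).$$
\end{lemma}

\begin{proof}
For $0\ls s<1$, let $\rho_s$ be the tilt of $\mu$ with barycenter $sb$. Let $\zeta_s$ be its parameter and $B_s$ its covariance. The function $g(s)=\Lambda^*(sb)=D(\rho_s|\mu)$ satisfies $g(0)=g'(0)=0$ and $g\ls q$. By Taylor's formula, $\int_0^1(1-s)g''(s)\,ds\ls q$.

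We have $\dot\zeta_s=B_s^{-1}b$, $g''(s)=\langle B_s\dot\zeta_s,\dot\zeta_s\rangle$ and $\dot B_s=H_{\rho_s}(\dot\zeta_s)$. By Theorem~\ref{th:third},
$$\frac{d}{ds}\|\log B_s\|_{\HS}^2=2\Tr\big((\log B_s)\,B_s^{-1/2}\dot B_sB_s^{-1/2}\big)\ls 2\|\log B_s\|_{\HS}\sqrt{8g''(s)}.$$
Since $B_0=I$, integration and the Cauchy--Schwarz inequality give
$$\|\log B_{1-\delta}\|_{\HS}\ls\int_0^{1-\delta}\sqrt{8g''(s)}\,ds\ls\sqrt{8q\log (1/\delta)}.$$
Take $\rho=\rho_{1-\delta}$.
\end{proof}

\section{Width and volume of the bodies $\Gamma_q$}

For the Gaussian measure, $\Gamma_q=\sqrt{2q}\,B_2^n$. The next proposition says that, for any $\mu$, the support function of $\Gamma_q$ obeys the corresponding bound at a small perturbation of $G$. We fix $c_1=1/1600$.

\begin{proposition}\label{prop:key}
For $0<q\ls c_1n$ there is a random vector $\xi$, which is a function of $G$, such that
$$\E h_{\Gamma_q}(\xi)\ls\big(1+C\eps (q/n)\big)\sqrt{2qn}\qquad\hbox{and}\qquad\E\|G-\xi\|_2^2\ls 8ne^{-c_1n/q}.$$
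\end{proposition}

\begin{proof}
Set $t=2q/n$ and $\xi_s=\theta_s-sa_s$. By \eqref{eq:SL}, $d\xi_s=(I-sA_s)\,dW_s$. (A martingale of this form is also used in \cite{PP}.) We first bound $\E h_{\Gamma_q}(\xi_t)$ and then compare $\xi_t$ with a Gaussian vector.

\smallskip

\noindent\emph{Step 1: a pointwise inequality.} Fix a realization of $\mu_t$ and a point $b\in\Gamma_q$. Let $\rho$ and $\beta_i$ be given by Lemma~\ref{lem:tilt} with $\delta=t$. Let $(Y,Z)$ be a coupling of $\mu_t$ and $\rho$ as in \eqref{eq:displacement}. In this step, expectations refer to $(Y,Z)$ only.

The function $\varphi (x)=\log F_t(x)$ equals $\langle\theta_t,x\rangle-t\|x\|_2^2/2$ plus a constant. By \eqref{eq:gibbs} and \eqref{eq:displacement},
$$\E\varphi\big((1-\lambda)Y+\lambda Z\big)\ls (1-\lambda)D(\mu_t|\mu)+\lambda D(\rho|\mu),$$
with equality at $\lambda=0$. Differentiating at $\lambda=0$ we get
$$\E\langle\theta_t-tY,Z-Y\rangle\ls q-D(\mu_t|\mu).$$
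Since $\theta_t-tY=\xi_t-t(Y-a_t)$ and $\E Z=(1-t)b$, this becomes
\begin{equation}\label{eq:tangent}
(1-t)\langle\xi_t,b\rangle\ls q+\langle\xi_t,a_t\rangle-D(\mu_t|\mu)+t\big(\E\langle Y-a_t,Z-\E Z\rangle-\Tr A_t\big).
\end{equation}
Let $(v_i)$ be an orthonormal eigenbasis for the covariance of $\rho$, and put $\alpha_i=\langle A_tv_i,v_i\rangle^{1/2}$. Then $\sum\alpha_i^2=\Tr A_t$ and $\alpha_i\ls t^{-1/2}$. Every $\beta>0$ satisfies $\beta\ls 1+C_1|\log\beta|+(\beta-C_1)_+$. So the Cauchy--Schwarz inequality and Lemmas~\ref{lem:knothe} and~\ref{lem:tilt} give
$$\E\langle Y-a_t,Z-\E Z\rangle\ls\sum_i\alpha_i\beta_i\ls\frac{n+\Tr A_t}{2}+C_1\sqrt{2q\log (1/t)\Tr A_t}+\frac{C_1q}{\sqrt t}.$$
The right side does not depend on $b$. Inserting it in \eqref{eq:tangent} and maximizing over $b$, we obtain
\begin{equation}\label{eq:pointwise}
(1-t)h_{\Gamma_q}(\xi_t)\ls q+\langle\xi_t,a_t\rangle-D(\mu_t|\mu)+\frac t2(n-\Tr A_t)+Ct\sqrt{q\log (1/t)\Tr A_t}+Cq\sqrt t .
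\end{equation}

\noindent\emph{Step 2: averaging over the process.} By It\^o's isometry and \eqref{eq:Dt},
$$\E\big[\langle\xi_t,a_t\rangle-D(\mu_t|\mu)\big]=\int_0^t\E\Tr\big(\tfrac12A_s-sA_s^2\big)\,ds\ls\frac{tn}{2}=q.$$
We take expectations in \eqref{eq:pointwise}, using Lemma~\ref{lem:det} and $\E\Tr A_t\ls n$. This gives
\begin{equation}\label{eq:xit}
\E h_{\Gamma_q}(\xi_t)\ls 2q\big(1+C\eps (q/n)\big).
\end{equation}

\noindent\emph{Step 3: the Gaussian vector.} Let $\Sigma_s$ be obtained from $I-sA_s$ by replacing the eigenvalue $1-s\lambda$ by $1$ whenever $\lambda>2$. Put $r=1-2t$. For $s\ls t$ we have $rI\preceq\Sigma_s\preceq I$. Let $M_t=\int_0^t\Sigma_s\,dW_s$. Since $sA_s\preceq I$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:Mt}
\E\|M_t-\xi_t\|_2^2\ls 2tne^{-c_1n/q}.
\end{equation}
Take a Brownian motion $W'$ independent of $W$ and define
$$dV_s=r\Sigma_s^{-1}dW_s+(I-r^2\Sigma_s^{-2})^{1/2}dW'_s,\qquad V_0=0.$$
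By L\'evy's theorem $V$ is a standard Brownian motion. The martingale $M-rV$ has zero cross variation with $V$. Every bounded function of $V_t$ is a constant plus a stochastic integral with respect to $V$, and therefore $\E[M_t-rV_t\,|\,V_t]=0$. Now set
$$G=\frac{V_t}{\sqrt t},\qquad\xi=\frac{\E[\xi_t\,|\,G]}{r\sqrt t},\qquad\hbox{so that}\qquad G-\xi=\frac{\E[M_t-\xi_t\,|\,G]}{r\sqrt t}.$$
Both assertions follow from \eqref{eq:xit}, \eqref{eq:Mt} and Jensen's inequality, because $2q/\sqrt t=\sqrt{2qn}$.
\end{proof}

If $q\ls cn/\log n$, the perturbation is negligible and we obtain a bound for $w(\Gamma_q)$. For larger $q$ we convert the proposition into a bound for
$$\Psi_\phi (s)=-\log\E e^{-s\phi (G)},\qquad s\gr 0,$$
where $\phi$ is a suitable norm.

\begin{proposition}\label{prop:laplace}
Let $0<q\ls c_1n/2$ and $\phi (y)=\frac12\big(h_{\Gamma_q}(y)+h_{\Gamma_q}(-y)\big)$. For all $s\gr 0$,
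$$\Psi_\phi (s)\ls s\big(1+C\eps (q/n)\big)\sqrt{2qn}+Cne^{-c_1n/(4q)}.$$
\end{proposition}

\begin{proof}
We claim that for any norm $\phi$, any function $\xi$ of $G$ and any $0<\delta<1$,
\begin{equation}\label{eq:recursion}
\Psi_\phi (s)\ls s\,\E\phi (\xi)+\frac{\E\|G-\xi\|_2^2}{2\delta^2}+\Psi_\phi (\delta s).
\end{equation}
Let $G'$ be an independent copy of $G$, and put $v=\delta^{-1}\sqrt{1-\delta^2}\,(G-\xi)$. The standard Gaussian vector $\sqrt{1-\delta^2}\,G+\delta G'$ has $\phi$-norm at most $\phi (\xi)+\delta\phi (G'+v)$. For fixed $v$, a change of variables and the evenness of $\phi$ give
$$\E e^{-\delta s\phi (G'+v)}=e^{-\|v\|_2^2/2}\,\E\big[e^{-\delta s\phi (G')}\cosh\langle v,G'\rangle\big]\gr e^{-\|v\|_2^2/2-\Psi_\phi (\delta s)}.$$
Averaging over $G$ and using Jensen's inequality, we get \eqref{eq:recursion}.

Suppose first that $\mu$ is even and $q\ls c_1n$, so that $\phi=h_{\Gamma_q}$. For $j\gr 1$, let $\xi^{(j)}$ be the vector given by Proposition~\ref{prop:key} for $q/j$. Since $\Gamma_q\subseteq j\Gamma_{q/j}$,
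$$\E\phi (\xi^{(j)})\ls C\sqrt{jqn},\qquad\E\|G-\xi^{(j)}\|_2^2\ls 8ne^{-jc_1n/q}.$$
Apply \eqref{eq:recursion} at the point $2^{1-j}s$, with $\xi^{(j)}$ and $\delta=1/2$, and sum over $j$. As $\Psi_\phi (0+)=0$, we get
$$\Psi_\phi (s)\ls Cs\sqrt{qn}+Cne^{-c_1n/q}\qquad\hbox{for all }s\gr 0.$$
Now apply \eqref{eq:recursion} once more, with $\xi^{(1)}$ and $\delta=q/n$, and use the last bound for $\Psi_\phi (\delta s)$. Since $(n/q)^2e^{-c_1n/q}\ls Ce^{-c_1n/(2q)}$, we obtain
\begin{equation}\label{eq:even}
\Psi_\phi (s)\ls s\big(1+C\eps (q/n)\big)\sqrt{2qn}+Cne^{-c_1n/(2q)}.
\end{equation}

In general, let $\bar\mu$ be the law of $(X-X')/\sqrt2$, where $X,X'$ are independent with law $\mu$. It is even, isotropic and log-concave, and its logarithmic Laplace transform is $\Lambda (\zeta/\sqrt2)+\Lambda (-\zeta/\sqrt2)$. Hence its Cram\'er transform at $(x-x')/\sqrt2$ is at most $\Lambda^*(x)+\Lambda^*(x')$. It follows that $\phi\ls h_{\Gamma_{2q}(\bar\mu)}/\sqrt2$. Apply \eqref{eq:even} to $\bar\mu$ and $2q$.
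\end{proof}

We close this section with the matching lower bound for the volume.

\begin{proposition}\label{prop:volume}
For every $q>0$ we have $Q_n(\Gamma_q)\gr\sqrt{2q}\,e^{-(10q+1)/n}$.
\end{proposition}

\begin{proof}
Let $t=2q/n$. The map $\theta\mapsto a(t,\theta)$ is injective, and its derivative is the covariance matrix of $\mu_{t,\theta}$. Also, $\theta_t$ is the sum of $\sqrt t\,G$ and an independent vector. So Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:entropy}
S(a_t)=S(\theta_t)+\E\log\det A_t\gr\frac n2\log (2\pi et)-10q.
\end{equation}
By \eqref{eq:bar} and \eqref{eq:Dt}, $\E\Lambda^*(a_t)\ls q$.

The function $r\mapsto|\Gamma_r|^{1/n}$ is concave on $[0,\infty)$ by the Brunn--Minkowski inequality. It is strictly increasing, because $\Lambda^*$ is continuous on the interior of the support and is unbounded there by Lemma~\ref{lem:gamma}(iii). Thus there is $\alpha>0$ with
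$$|\Gamma_r|^{1/n}\ls|\Gamma_q|^{1/n}\big(1+\alpha (r-q)\big),\qquad r\gr 0.$$
The function $U=1+\alpha (\Lambda^*-q)$ is nonnegative, $\E U(a_t)\ls 1$, and $|\{U\ls u\}|\ls u^n|\Gamma_q|$ for $u\gr 0$. Therefore $\int e^{-nU}\ls|\Gamma_q|\,n!/n^n$, and
$$S(a_t)\ls n\,\E U(a_t)+\log\int e^{-nU}\ls\log\big(e\sqrt n\,|\Gamma_q|\big).$$
Here we used the first of the two Stirling bounds
\begin{equation}\label{eq:stirling}
n!\ls e\sqrt n\,(n/e)^n,\qquad\omega_n\ls (2\pi e/n)^{n/2}/\sqrt{\pi n}.
\end{equation}
Together with \eqref{eq:entropy}, the second one gives $|\Gamma_q|/\omega_n\gr (2q)^{n/2}e^{-10q-1}$.
\end{proof}

\section{Estimates for the querma\ss{}integrals}

The next lemma passes from $\Psi_\phi$ to $Q_k$ with almost no loss. It is in the spirit of McMullen's inequality for the Wills functional. For another route, through covering numbers, see \cite{PP}.

\begin{lemma}\label{lem:santalo}
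Let $\phi$ be a norm with $\Psi_\phi (s)\ls sM+u$ for all $s\gr 0$, where $M,u>0$, and let $1\ls k<n$. There is a probability measure $m$ on $\R^n\setminus\{0\}$ such that every symmetric compact convex set $K$ satisfies
$$Q_k(K)\ls\frac{M\sqrt n}{n-k}\,(6ke^u)^{1/k}\int\frac{h_K}{\phi}\,dm.$$
\end{lemma}

\begin{proof}
Let $\pi$ be the probability measure proportional to $e^{-k\phi/M}d\gamma_n$. Put $v=\int\phi\,d\pi$, $d=D(\pi|\gamma_n)$ and $dm=v^{-1}\phi\,d\pi$. Then $d+kv/M=\Psi_\phi (k/M)\ls k+u$. Since $xe^{1-x}\ls 1$, we get
\begin{equation}\label{eq:vd}
ve^{d/k}\ls Me^{u/k}.
\end{equation}
Given $K\neq\{0\}$, set $z=\int h_K\,d\pi$ and $L=(k/z)K+\sqrt n\,B_2^n$. From $\sqrt n\,\|x\|_2\ls (n+\|x\|_2^2)/2$ and \eqref{eq:gibbs},
$$n!\,|L^\circ|=\int e^{-h_L}\gr (2\pi/e)^{n/2}\,\E e^{-(k/z)h_K(G)}\gr (2\pi/e)^{n/2}e^{-k-d}.$$
The Blaschke--Santal\'o inequality and \eqref{eq:stirling} now give $|L|/\omega_n\ls 2n^{n/2}e^{k+d}$. Keeping one term in \eqref{eq:steiner}, we find
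$$\binom nk\Big(\frac kz\,Q_k(K)\Big)^k\ls 2n^{k/2}e^{k+d}.$$
Since $\binom nk\gr (n-k)^k/k!$ and $k!\ls 3k(k/e)^k$, it follows that
$$Q_k(K)\ls\frac{\sqrt n}{n-k}\,(6k)^{1/k}e^{d/k}z.$$
It remains to write $z=v\int (h_K/\phi)\,dm$ and use \eqref{eq:vd}.
\end{proof}

We now fix $c_0=c_1/8$ and put $q_k=c_0n/\log (en/k)$. We take $n_0$ so large that $q_k\gr 1$ for all $k$. All our upper bounds come from the following deterministic statement.

\begin{proposition}\label{prop:transfer}
Let $1\ls k\ls n$ and $1\ls p\ls q_k$. There is a probability measure $m$ on $\R^n\setminus\{0\}$ such that every compact convex set $P$ containing $0$ satisfies
$$Q_k(\widehat P)\ls\big(1+C\eps (p/n)\big)\sqrt{2p}\int r_P\,dm,\qquad\hbox{where}\quad r_P(y)=\max\left\{\frac{h_P(y)}{h_{\Gamma_p}(y)},\frac{h_P(-y)}{h_{\Gamma_p}(-y)}\right\}.$$
\end{proposition}

\begin{proof}
Write $t=p/n$ and $h=h_{\Gamma_p}$. Note that $1/n\ls t\ls\sqrt t\ls\eps (t)$.

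Assume first that $t\ls 4c_0/\log n$. The vector $\xi$ of Proposition~\ref{prop:key} then satisfies $\E\|G-\xi\|_2^2\ls 8$. By Lemma~\ref{lem:gamma}(i), $h$ is $Cp$-Lipschitz. Hence $\E h(G)\ls\E h(\xi)+Cp$, and ${\rm Var}\,h(G)\ls Cp^2$ by the Gaussian Poincar\'e inequality. Therefore
$$\E\max\{h(G),h(-G)\}\ls\E h(G)+Cp\ls\big(1+C\eps (t)\big)\sqrt{2pn}.$$
As $\E\|G\|_2\gr\sqrt{n-1}$, we get $w(\widehat{\Gamma_p})\ls (1+C\eps (t))\sqrt{2p}$. Moreover,
$$Q_k(\widehat P)\ls w(\widehat P)\ls\int r_P\,h_{\widehat{\Gamma_p}}\,d\sigma .$$
So we may take $m$ proportional to $h_{\widehat{\Gamma_p}}\,d\sigma$.

Assume now that $t>4c_0/\log n$, and let $\ell=\lceil ne^{-c_0/t}\rceil$. The condition $p\ls q_k$ gives $\ell\ls k$ and $c_0/t\gr 1$. We also have
$$n^{3/4}\ls\ell\ls 2ne^{-c_0/t}\ls 2n/e.$$
Every point of $\widehat P$ has the form $\lambda x-(1-\lambda)x'$ with $x,x'\in P$ and $0\ls\lambda\ls 1$. Since $0\in P$, the set $\widehat P$ is covered by the $\ell$ sets
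$$P_j=\frac{j+1}{\ell}P-\frac{\ell-j}{\ell}P,\qquad 0\ls j\ls\ell-1.$$
Let $K=\frac12(P-P)$. For each $j$ we have $\frac12(P_j-P_j)=(1+1/\ell)K$. So \eqref{eq:Qk} and \eqref{eq:BM} give
$$Q_k(\widehat P)\ls Q_\ell(\widehat P)\ls\Big(\sum_jQ_\ell(P_j)^\ell\Big)^{1/\ell}\ls (e\ell)^{1/\ell}Q_\ell(K).$$
Let $\phi$ be the norm of Proposition~\ref{prop:laplace} for $q=p$. Then $h_K\ls r_P\phi$. We apply Lemma~\ref{lem:santalo} in dimension $n$ with index $\ell$, $M=(1+C\eps (t))\sqrt{2pn}$ and $u=Cne^{-2c_0/t}$, and obtain
$$Q_k(\widehat P)\ls\big(1+C\eps (t)\big)\sqrt{2p}\cdot\frac{n}{n-\ell}\,(6e\ell^2)^{1/\ell}e^{u/\ell}\int r_P\,dm.$$
Both $\ell/n$ and $u/\ell$ are at most $Ce^{-c_0/t}\ls Ct$. Also $\log (6e\ell^2)/\ell\ls Cn^{-1/2}\ls C\sqrt t$. Each of the three extra factors is therefore at most $1+C\eps (t)$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th:Zq}.} Let $p=\min\{q,q_k\}$. Integrating the tail bound of Lemma~\ref{lem:gamma}(ii) for $y$ and $-y$, we get $Z_q(\mu)\subseteq C(q/p)\widehat{\Gamma_p}$. Proposition~\ref{prop:transfer} with $P=\Gamma_p$ gives $Q_k(\widehat{\Gamma_p})\ls C\sqrt p$. Hence
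$$Q_k(Z_q(\mu))\ls Cq/\sqrt p\ls C\big(\sqrt q+q/\sqrt{q_k}\big).\eqno\Box$$

For the lower bounds we place $\Gamma_q$ inside $K_N$. Inclusions of this type, stated in terms of half-space depth, are known; see \cite{HLO}.

\begin{lemma}\label{lem:inclusion}
Let $n^2\ls N\ls e^n$. There is $q$, depending only on $n$ and $N$, with
$$\max\{\tfrac13\log N,\ \log N-4\log n\}\ls q\ls\log N,$$
such that $K_N\supseteq\Gamma_q$ with probability at least $1-N^{-n}$. Compact support is not needed here.
\end{lemma}

\begin{proof}
Let $\eta=10n(\log N)/N$, $r=-\log (2\eta)$ and $q=r-1-\log r$. For $n\gr n_0$ we have $r>1$ and
$$q\gr\log N-\log n-2\log\log N-4,$$
which gives the stated bounds. The quantity \eqref{eq:net}, with $d=n$, is at most $2N^{n+1}2^{-5n\log N}\ls N^{-n}$. Suppose that every closed half-space of measure greater than $\eta$ contains some $x_i$. By Lemma~\ref{lem:gamma}(iii), every closed half-space that meets $\Gamma_q$ has measure at least $e^{-r}=2\eta$. Hence no point of $\Gamma_q$ can be strictly separated from $K_N$.
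\end{proof}

\noindent\textit{Proof of the inequalities in Theorems~\ref{th:order}, \ref{th:constant} and~\ref{th:prob}.} On the event of Lemma~\ref{lem:inclusion}, Proposition~\ref{prop:volume} shows that, for all $k$,
$$Q_k(K_N)\gr Q_n(\Gamma_q)\gr\sqrt{2q}\,e^{-(10q+1)/n}\gr\sqrt{2\log N}\,\max\left\{c,\ 1-\frac{4\log n}{\log N}-\frac{11\log N}{n}\right\}.$$
This event has probability at least $1-N^{-n}$, so all the lower bounds follow.

For the upper bounds, fix $k$ and put $p=\min\{\log N,q_k\}$. Let $P=\conv\{0,x_1,\ldots ,x_N\}$, so that $K_N=\widehat P$. For $y\neq 0$ define $Y(y)=\big(p\,r_P(y)-\log (2N)\big)_+$. By Lemma~\ref{lem:gamma}(ii) and a union bound,
$${\mathbb P}(Y(y)>v)\ls 2Ne^{-\log (2N)-v}=e^{-v},\qquad v\gr 0.$$
The measure $m$ of Proposition~\ref{prop:transfer} does not depend on the points $x_i$. So $Y_k=\int Y(y)\,dm(y)$ satisfies $\E Y_k\ls 1$ and, by Jensen's inequality, $\E e^{Y_k/2}\ls 2$. The proposition gives
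\begin{equation}\label{eq:final}
Q_k(K_N)\ls\big(1+C\eps (p/n)\big)\sqrt{2/p}\,\big(\log (2N)+Y_k\big).
\end{equation}
Take expectations. Since $p^{-1/2}\ls (\log N)^{-1/2}+q_k^{-1/2}$, we get the upper bound in \eqref{eq:order}. If $\log N\ls q_k$, then $p=\log N$ and we get the upper bound in \eqref{eq:constant}.

Finally, ${\mathbb P}(\max_kY_k>v)\ls 2ne^{-v/2}$. Using \eqref{eq:final} with $v=6s\log N$ and with $v=6s\log n$, we obtain the two upper bounds of Theorem~\ref{th:prob}. \hfill$\Box$

\section{Remarks on optimality}

We now prove the last assertion of Theorem~\ref{th:order}. If $\mu=\gamma_n$, then for each unit vector $\theta$ the value $h_{K_N}(\theta)$ is the largest modulus of $N$ standard Gaussian variables. Thus
$$\E Q_k(K_N)\ls\E w(K_N)\ls\sqrt{2\log (2N)}.$$

Next, let $\mu$ have density $2^{-n/2}\exp (-\sqrt2\,\|x\|_1)$. Then $\Lambda\gr 0$ everywhere, and $\Lambda (\zeta)=\infty$ when $\|\zeta\|_\infty\gr\sqrt2$. Hence $\Lambda^*(x)\ls\sqrt2\,\|x\|_1$. By Lemma~\ref{lem:inclusion}, $K_N\supseteq c(\log N)B_1^n$ with probability at least $1/2$, where $B_1^n$ is the unit ball of $\|\cdot\|_1$. In view of the lower bound in \eqref{eq:order}, it is enough to recall the known estimate
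\begin{equation}\label{eq:B1}
Q_k(B_1^n)\gr c\sqrt{\log (en/k)/n}.
\end{equation}

Here is a short proof. If $n/k$ is bounded, use $Q_k(B_1^n)\gr Q_n(B_1^n)\simeq n^{-1/2}$. Otherwise let $T$ be a $k\times n$ matrix with independent standard Gaussian entries. Its row space $F$ is uniform on $G_{n,k}$ and independent of $\det (TT^*)$. Moreover, $|TB_1^n|=\det (TT^*)^{1/2}|P_F(B_1^n)|$ and $\E\det (TT^*)^{1/2}\ls n^{k/2}$. Therefore
$$\E|TB_1^n|\ls n^{k/2}\omega_kQ_k(B_1^n)^k.$$
The body $TB_1^n$ is the absolute convex hull of $n$ Gaussian points in $\R^k$. Every closed half-space that meets $c\sqrt{\log (n/k)}\,B_2^k$ has Gaussian measure greater than $\sqrt{k/n}$. For large $n/k$, \eqref{eq:net} with $\eta=\sqrt{k/n}$ shows that $TB_1^n$ contains this ball with probability at least $1/2$ (an inclusion going back to Gluskin \cite{Gl}). This proves \eqref{eq:B1} and completes the proof of Theorem~\ref{th:order}.

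The same measure shows that Theorem~\ref{th:Zq} is sharp, since $Z_q(\mu)$ contains both $cqB_1^n$ and, by \cite{KM} and Theorem~\ref{th:slicing}, a body of volume radius $c\sqrt q$. It also shows that the range of Theorem~\ref{th:constant} has the right order: if $Cn/\log (en/k)\ls\log N\ls n$ with $C$ large, then $\E Q_k(K_N)\gr 2\sqrt{2\log N}$. We have not determined the best value of $c_0$, and we do not claim that the error term in \eqref{eq:constant} is optimal.

\footnotesize
\medskip

\noindent\textbf{MSC:} Primary 52A23; Secondary 52A22, 52A39, 60D05.

\end{document}
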